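\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\def\T{\mathbb{T}}
\def\Tp{\mathbb{T}'}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\Mod{\mathbf{Mod}}
\def\Sm{\mathbf{Sm}}
\def\Sh{\mathbf{Sh}}
\def\Set{\mathbf{Set}}
\def\Reg{\mathbf{Reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Clop}{Clop}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{cons}{Construction}
\theoremstyle{remark}
\newtheorem{exam}[lemma]{Example}

\title{Morita equivalence over a single space}
\author{Claude}
\date{Autonomous unpublished manuscript}

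\begin{document}

\begin{abstract}
For each infinite cardinal $\kappa$ we construct a Stone space with the following property. Two coherent theories in signatures of size at most $\kappa$ have a common iterated Morita extension if and only if their categories of sheaf models over this space are equivalent, compatibly with restriction to clopen sets. This strengthens a theorem of Tsementzis, which assumes equivalences in all Grothendieck toposes, natural in all geometric morphisms. Analogues hold for geometric and classical first-order theories, but not for intuitionistic ones. The restriction functors cannot be omitted, the space must depend on $\kappa$, and no metrizable Stone space works even for finitely axiomatized theories.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \cite{Ts} Tsementzis compares two relations between coherent theories. The first, J-Morita equivalence, comes from Johnstone \cite{Elephant}. It asks for an equivalence between the categories of models in every Grothendieck topos, natural in all geometric morphisms. The second, T-Morita equivalence, comes from Barrett and Halvorson \cite{BH}. It asks for a common extension by defined symbols and defined sorts. The main result of \cite{Ts} (Theorem 4.7 and Corollary 4.8) is that the two coincide. Its semantic hypothesis is strong, and it cannot simply be replaced by an equivalence between the categories of set-based models \cite{BH, AMNS}.

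In this paper we ask how much of that hypothesis is needed. We prove that one topos is enough, and that the only naturality required is compatibility with restriction to open sets:
\begin{quote}
\emph{For every infinite $\kappa$ there is a Stone space $X_\kappa$ such that two coherent theories in signatures of size at most $\kappa$ are T-Morita equivalent if and only if their stacks of models on $X_\kappa$ are equivalent.}
\end{quote}
The stack of models on $X$ is the category of models as it is seen from inside $\Sh(X)$. So categorical equivalence does imply Morita equivalence, provided that it holds in $\Sh(X_\kappa)$ in place of $\Set$. One might hope to go further and dispense with naturality altogether. We show that this is impossible, even if all toposes are used.

The closest earlier results are the reconstruction theorems for categories of models with extra structure. Makkai \cite{Makkai87} uses ultraproducts, and Awodey and Forssell \cite{AF} use a topology on the groupoid of models. Lurie \cite{Lurie} shows that models over compact Hausdorff spaces, with pullback along all continuous maps, determine a coherent theory, and Mair and Ye \cite{MY} extend this to higher categories. For toposes with enough points there are analogues based on ultraconvergence \cite{Saadia, Hamad, GMT}, and for arbitrary toposes one can use all locales and all maps between them \cite{Yuksel}. In each case the extra structure records how a family of models behaves at a limit point. An equivalence of stacks on one space comes with no such information, because the stalk of a model at a non-isolated point is not a restriction to an open set. Our work consists in recovering it. Nearest in spirit is Di Liberti's observation \cite{DiLiberti} that ultraproducts are the stalks of a right adjoint to restriction along $I\subseteq\beta I$. Our final step uses Lurie's description of models over Stone spaces and Makkai's duality for exact categories \cite{Makkai90}. The syntactic side of \cite{Ts} has been developed in another direction, that of bi-interpretability, in \cite{DPM, Zayton}.

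\vspace{0.3cm}

\emph{Outline of the Paper.} Section \ref{prelim} collects the known results that we use. Section \ref{defs} defines the three notions of equivalence. In Section \ref{closed} we show that an equivalence of stacks can be restricted to certain closed subspaces, and in Section \ref{main} we construct $X_\kappa$ and prove the main result (Theorem \ref{mainthm}). Section \ref{gen} treats other fragments of logic. Section \ref{limits} shows that three natural strengthenings of the main result are false.

\section{Preliminaries}\label{prelim}

We work in ZFC and use the terminology of \cite{Elephant}. Toposes are Grothendieck toposes. Signatures are many-sorted, and sorts may be empty. For a geometric theory $\T$ and a space or locale $V$, we write $\Mod_\T(V)$ for the category of $\T$-models in $\Sh(V)$ and homomorphisms, and we call its objects models \emph{over} $V$. Filtered colimits of models are computed as colimits of structures and are preserved by inverse image functors. We write $M|_Z$ for the pullback of $M$ to a subspace $Z$. The canonical isomorphisms $(gf)^*\cong f^*g^*$ are suppressed.

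Let $i\colon Z\to V$ be closed, with open complement $j\colon U\to V$. The functor $\Theta=i^*j_*$ is left exact, so it acts on structures. By Artin gluing (\cite{Elephant}, A4.5), and because $i^*$ and $j^*$ are jointly conservative, a model $M$ over $V$ amounts to a triple
\[
\bigl(M|_Z,\ M|_U,\ g_M\colon M|_Z\to\Theta(M|_U)\bigr)
\]
consisting of two models and a homomorphism of structures. A homomorphism $h\colon M\to N$ amounts to a pair $(h_Z,h_U)$ with $g_Nh_Z=\Theta(h_U)g_M$.

Now fix an infinite cardinal $\kappa$, and let $\T$ be coherent with a signature of size at most $\kappa$. Let $Y$ be a Stone space of weight at most $\kappa$. By taking sections over clopen sets, we may view a structure over $Y$ as an ordinary structure, with one sort for each pair consisting of an original sort and a clopen set. The new signature still has size at most $\kappa$. This change of view does not affect homomorphisms, and by compactness it does not affect filtered colimits. We call a sheaf or model over $Y$ \emph{small} if it has at most $\kappa$ sections over clopen sets. The category of small models is $\Sm_\T(Y)$.

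\begin{lemma}\label{small}
\begin{enumerate}
\item Small models are $\kappa^+$-presentable in the category of structures over $Y$, and a skeleton of $\Sm_\T(Y)$ has at most $2^\kappa$ arrows.
\item Pullback along a map between Stone spaces of weight at most $\kappa$ preserves smallness.
\item Every model over $Y$ is a $\kappa^+$-directed union of small submodels.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds for ordinary structures of size at most $\kappa$. By compactness, a sheaf is small if and only if it is generated by at most $\kappa$ local sections, which gives (2). For (3), start with at most $\kappa$ sections over clopen sets. Close them under restriction, finite gluing, the function symbols, and chosen witnesses for the coherent formulas $\exists y\,\phi$ that hold over a clopen set. Such witnesses exist because open covers of a clopen set have finite disjoint refinements. The result is a small substructure in which coherent formulas have the same truth values as before, so it is a model.
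\end{proof}

Let $\cS$ be the category of closed subspaces of the Cantor cube $2^\kappa$ and continuous maps. It contains a copy of every Stone space of weight at most $\kappa$ and has at most $2^\kappa$ arrows. Let $\cK_\T$ be the category of pairs $(Y,M)$ with $Y\in\cS$ and $M\in\Sm_\T(Y)$. An arrow $(Y',M')\to(Y,M)$ is a map $f\colon Y\to Y'$ together with a homomorphism $f^*M'\to M$.

\begin{prop}[Lurie, Makkai]\label{LM}
The category $\cK_\T$ determines the classifying topos of $\T$ up to equivalence.
\end{prop}
\begin{proof}
Let $\cP$ be the pretopos completion of the syntactic category of $\T$. It has size at most $\kappa$, and models over $Y$ are pretopos functors $\cP\to\Sh(Y)$. Let $\Reg(\cP)$ be the category of functors $\cP\to\Set$ that preserve finite limits and regular epimorphisms. We use two theorems.
\begin{itemize}
\item The functor $(Y,M)\mapsto\Gamma(Y,M(-))$ is an equivalence from the category of all models over all Stone spaces, with arrows as above, to $\Reg(\cP)$ (\cite{Lurie}, Theorem 6.3.14).
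\item A small exact category $\cP$ is equivalent to the category of functors $\Reg(\cP)\to\Set$ that preserve products and filtered colimits \cite{Makkai90}.
\end{itemize}
Under the first equivalence, $\cK_\T$ corresponds to the functors all of whose values have size at most $\kappa$. Indeed, $\Gamma(Y,M(1+1))$ is the set of clopen subsets of $Y$, and $\Gamma(Y,M(S+1))$ is the set of sections of the sort $S$ over clopen sets. Conversely, each $M(A)$ is a subquotient of a finite sum of finite products of sorts, so it is small if the sorts are. By the L\"owenheim--Skolem theorem, $\Reg(\cP)$ is $\kappa^+$-accessible and these functors are its $\kappa^+$-presentable objects. Thus $\Reg(\cP)$ is the free completion of $\cK_\T$ under $\kappa^+$-filtered colimits (\cite{AR}, 2.26). By the second theorem it determines $\cP$, and hence the classifying topos.
\end{proof}

\section{T-Morita, J-Morita and $X$-Morita}\label{defs}

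A \emph{Morita extension} of a coherent theory $\T$ over $\Sigma$ adds symbols of two kinds. It may add sorts, each declared to be a finite product or finite coproduct of $\Sigma$-sorts, a subsort of a $\Sigma$-sort cut out by a coherent formula, or a quotient of a $\Sigma$-sort by a provable coherent equivalence relation. Each comes with its structure maps and with the sequents expressing the declaration (\cite{Ts}, Section 2). It may also add relation and function symbols on $\Sigma$-sorts, explicitly defined by coherent $\Sigma$-formulas, which must be provably functional in the case of function symbols. For geometric theories we allow geometric formulas and arbitrary coproducts.

\begin{defin}
Two theories are \textbf{J-Morita equivalent} if their classifying toposes are equivalent. They are \textbf{T-Morita equivalent} if, once their signatures have been made disjoint, they have finite chains of Morita extensions ending in logically equivalent theories.
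\end{defin}

In \cite{Ts} every theory has a provably inhabited sort, and new sorts are formed only from such sorts. Since we want to treat all theories, we drop both conventions and allow the empty product. For this reason we include a proof of the theorem of \cite{Ts} in the form in which we use it.

\begin{prop}[cf.\ \cite{Ts}, Theorems 4.7 and 5.1]\label{TJ}
Two coherent (resp.\ geometric) theories are T-Morita equivalent if and only if they are J-Morita equivalent.
\end{prop}
\begin{proof}
For a Morita extension, the reduct functor on models in any topos is an equivalence and commutes with inverse images. So a Morita extension does not change the classifying topos, and an expansion of a generic model is again generic.

Conversely, let $G$ and $G'$ be generic models of $\T$ and $\Tp$ in one topos. In the coherent case call an object \emph{admissible} if it is coherent, and in the geometric case call every object admissible. Admissible objects are closed under finite limits and under the coproducts allowed above. Every generic model of a theory in the fragment has the following properties (\cite{Elephant}, D3.1 and D3.3).
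\begin{itemize}
\item[(i)] It satisfies exactly the provable sequents.
\item[(ii)] The admissible subobjects of finite products of its sorts are exactly the definable ones.
\item[(iii)] Every admissible object is a quotient of an allowed coproduct of such subobjects.
\end{itemize}
By (iii), each sort of $G'$ is obtained from the sorts of $G$ by taking products, then a coproduct, then an admissible subobject, and then a quotient. The same holds with $G$ and $G'$ exchanged. Let $G^*$ consist of $G$, $G'$, and all these intermediate objects and structure maps, named by fresh symbols.

Starting from $\T$, four steps introduce the sorts of $G'$, three more introduce the remaining sorts of $G^*$, and an eighth defines its remaining function and relation symbols. By (i) and (ii), each step is a Morita extension. The last theory has $G^*$ as a generic model, so by (i) it axiomatizes the sequents true in $G^*$. The same applies starting from $\Tp$.
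\end{proof}

\begin{defin}
Let $X$ be a space or locale. Two geometric theories $\T$ and $\Tp$ are \textbf{$X$-Morita equivalent} if their stacks of models on $X$ are equivalent. That is, there are equivalences
\[
\Phi_U\colon\Mod_\T(U)\longrightarrow\Mod_{\Tp}(U)\qquad(U\subseteq X\text{ open})
\]
and natural isomorphisms $(\Phi_UM)|_{U'}\cong\Phi_{U'}(M|_{U'})$ for $U'\subseteq U$, compatible with identities and with composition of inclusions.
\end{defin}

We omit the subscripts and these isomorphisms from the notation. An $X$-Morita equivalence has an inverse of the same kind, and it restricts to every open subspace of $X$. If $X$ is a point, it is just an equivalence between the categories of set-based models. If $X$ is a Stone space, it is enough to specify it on clopen sets, since a stack is determined by its restriction to a basis closed under intersection. J-Morita equivalence implies $X$-Morita equivalence for every $X$.

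\section{From open to closed restrictions}\label{closed}

Our plan is as follows. By Proposition \ref{LM}, we need equivalences on small models that commute with every map $q\colon Y\to Y'$ in $\cS$. Suppose that $Y'$ is a retract of an open subspace of $X$, and that arbitrarily near $Y'$ there are copies of $Y$ on which the retraction is $q$. We can then compute $q^*M$ by spreading $M$ out along the retraction and restricting the result to such a copy. In this section we show that the models spread out in this way can be recognized from the stack alone.

The first lemma holds for geometric theories and for locales.

\begin{lemma}[``Detecting isomorphisms'']\label{iso}
Let $\Phi$ be a $V$-Morita equivalence and let $Z\subseteq V$ be closed. A homomorphism $h\colon M\to N$ over $V$ is invertible over $Z$ if and only if $\Phi(h)$ is.
\end{lemma}
\begin{proof}
Let $U$ be the complement of $Z$. Call $h$ \emph{opcartesian} if, for every model $L$ over $V$, the map
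\[
\Hom(N,L)\longrightarrow\Hom(M,L)\times_{\Hom(M|_U,L|_U)}\Hom(N|_U,L|_U)
\]
is bijective. This property is preserved and reflected by $\Phi$. We show that it holds exactly when $h_Z$ is invertible.

Suppose that $h_Z$ is invertible, and let $(k,l)$ lie in the fibre product. Its only possible preimage is the pair $(k_Zh_Z^{-1},l)$. This pair is a homomorphism because
\[
g_Lk_Z=\Theta(k_U)g_M=\Theta(l)\Theta(h_U)g_M=\Theta(l)g_Nh_Z.
\]
Conversely, factor $h$ through $M'=(M|_Z,N|_U,\Theta(h_U)g_M)$. We have just seen that $M\to M'$ is opcartesian. If $h$ is also opcartesian, then $(h_Z,1)\colon M'\to N$ induces a bijection $\Hom(N,L)\to\Hom(M',L)$ for every $L$. It is therefore invertible.
\end{proof}

\begin{defin}
A \textbf{tube} is a Stone space $V$ with a retraction $p\colon V\to Z$ onto a closed subspace of weight at most $\kappa$, such that any intersection of at most $2^\kappa$ neighbourhoods of $Z$ is a neighbourhood of $Z$.
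\end{defin}

For the rest of the section we fix a tube, and a $V$-Morita equivalence $\Phi$ between coherent theories $\T$ and $\Tp$ in signatures of size at most $\kappa$. A \emph{germ} is a model over a clopen neighbourhood of $Z$. A morphism of germs is a homomorphism defined near $Z$, and two morphisms are identified if they agree near $Z$. Then $\Phi$ induces an equivalence between the categories of germs.

\begin{lemma}[``Detecting size'']\label{size}
For a germ $N$, the model $N|_Z$ is small if and only if $(\Phi N)|_Z$ is small.
\end{lemma}
\begin{proof}
Let $N$ be defined over $W$ and put $U=W\setminus Z$. The following property is invariant under $\Phi$: whenever $N$ is the colimit of a $\kappa^+$-directed diagram $(N_d)$ of models over $W$ and all the maps $N_d\to N$ are invertible over $U$, one of these maps has a section. We show that it is equivalent to smallness of $N|_Z$.

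If $N|_Z$ is small, then by Lemma \ref{small}(1) some $u\colon N_d\to N$ has a section $s$ over $Z$. We have $\Theta(u_U)g_{N_d}s=g_Nu_Zs=g_N$, so $(s,u_U^{-1})$ is a section of $u$.

Conversely, use Lemma \ref{small}(3) to write $N|_Z$ as a $\kappa^+$-directed union of small submodels $M_d$. Then $N$ is the colimit of the models $(M_d,N|_U,g_N|_{M_d})$, as can be checked over $Z$ and over $U$. The property makes $N|_Z$ a retract of some $M_d$.
\end{proof}

\begin{lemma}[``Spreading out'']\label{spread}
Let $M$ be a small model over $Z$ and let $N$ be a germ. Restriction to $Z$ is a bijection from the morphisms of germs $p^*M\to N$ to the homomorphisms $M\to N|_Z$.
\end{lemma}
\begin{proof}
Let $W$ range over the small enough clopen neighbourhoods of $Z$, and let $C\subseteq Z$ be clopen. The sets $W\cap p^{-1}C$ form a base of neighbourhoods of $C$, since if $O$ is a neighbourhood of $C$ then $O\cup p^{-1}(Z\setminus C)$ is a neighbourhood of $Z$. In a compact Hausdorff space, the sections of a sheaf over a closed set are the colimit of its sections over the neighbourhoods of that set. Applying this to sorts and to relations gives
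\[
N|_Z\cong\varinjlim_W\,(p|_W)_*(N|_W)
\]
as structures over $Z$. The colimit is $\kappa^+$-directed. The claim now follows from Lemma \ref{small}(1) and the adjunction $(p|_W)^*\dashv(p|_W)_*$, which lifts to structures because both functors are left exact.
\end{proof}

\begin{prop}\label{tube}
The formula $\Phi^Z(M)=\Phi(p^*M)|_Z$ defines an equivalence $\Sm_\T(Z)\to\Sm_{\Tp}(Z)$. Over a neighbourhood of $Z$ that does not depend on $M$, there are isomorphisms
\[
t(M)\colon p^*\Phi^Z(M)\longrightarrow\Phi(p^*M),
\]
natural in $M\in\Sm_\T(Z)$, which restrict to the identity over $Z$.
\end{prop}
\begin{proof}
Call a germ \emph{constant} if it is isomorphic to $p^*M$ with $M$ small. We claim that $N$ is constant if and only if
\begin{itemize}
\item[(a)] $N|_Z$ is small, and
\item[(b)] every morphism of germs $L\to N$ that is invertible over $Z$ has a section.
\end{itemize}
If $N$ is constant and $L\to N$ is invertible over $Z$, then $\Hom(N,L)\to\Hom(N,N)$ is bijective by Lemma \ref{spread}. This gives (b), and (a) is clear. Conversely, assume (a) and (b). By Lemma \ref{spread}, the identity of $N|_Z$ extends to a morphism $e\colon p^*(N|_Z)\to N$, and by (b) this has a section $s$. The endomorphism $se$ is the identity over $Z$, so it is the identity by Lemma \ref{spread}. Hence $e$ is invertible.

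By Lemmas \ref{iso} and \ref{size}, $\Phi$ therefore restricts to an equivalence between the categories of constant germs. By Lemma \ref{spread}, $p^*$ is an equivalence from small models to constant germs, and its inverse is restriction to $Z$. Thus $\Phi^Z$ is an equivalence, and the identity of $\Phi^Z(M)$ extends to an isomorphism of germs $t(M)$, natural in $M$.

Choose representatives of the $t(M)$ for $M$ in a skeleton. Their being defined, invertible and natural amounts to at most $2^\kappa$ conditions, each of which holds near $Z$. Since $V$ is a tube, they all hold over one neighbourhood. There $t$ extends uniquely from the skeleton to $\Sm_\T(Z)$.
\end{proof}

\section{$X$-Morita to J-Morita}\label{main}

We now assemble tubes into one space, in such a way that it encodes the objects of $\cS$, its arrows and their composition. The space lies over a product of three ordinal intervals of different lengths, a three-dimensional version of the Tychonoff plank.

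\begin{cons}[$X_\kappa$]
Let $I$ be a non-empty subset of the ordered set $\{0,1,2\}$. A \emph{simplex of type $I$} is a functor $\sigma\colon I\to\cS$, and we put $Y_\sigma=\sigma(\min I)$. There are at most $2^\kappa$ simplices. If $\tau$ has type $J\supsetneq I$ and $\sigma=\tau|_I$, we write $\sigma<\tau$. In this case $\tau$ provides a map $q\colon Y_\tau\to Y_\sigma$.

Let $Y_I$ be the Stone space of the Boolean algebra $\prod_\sigma\Clop(Y_\sigma)$, where $\sigma$ ranges over the simplices of type $I$. It contains each such $Y_\sigma$ as a clopen subspace. Let $Y_\varnothing$ be a point. The homomorphisms $(C_\sigma)_\sigma\mapsto(q^{-1}C_{\tau|_I})_\tau$, together with the unique maps to $Y_\varnothing$, give maps $q\colon Y_J\to Y_I$ for all $I\subseteq J$. They extend the previous maps $q$ and are compatible with composition.

Put
\[
\lambda_0=(2^\kappa)^+,\qquad\lambda_1=\lambda_0^+,\qquad\lambda_2=\lambda_1^+,\qquad\Lambda=\prod_{i=0}^2[0,\lambda_i],
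\]
where each factor has the order topology. For $\alpha\in\Lambda$ let $I(\alpha)=\{i:\alpha_i<\lambda_i\}$, and define
\[
X_\kappa=\{(\alpha,y):\alpha\in\Lambda,\ y\in Y_{I(\alpha)}\}.
\]
Let $\pi\colon X_\kappa\to\Lambda$ be the projection. On the set $X^I=\{(\alpha,y):I\subseteq I(\alpha)\}$, define $p_I\colon X^I\to Y_I$ by $p_I(\alpha,y)=q(y)$. The topology of $X_\kappa$ is generated by the preimages of open sets under $\pi$ and the maps $p_I$.
\end{cons}

\begin{lemma}
$X_\kappa$ is a Stone space.
\end{lemma}
\begin{proof}
For a product $R=\prod_iR_i$ of clopen sets, put $I(R)=\{i:\lambda_i\notin R_i\}$. For clopen $C\subseteq Y_{I(R)}$, put $[R,C]=\pi^{-1}R\cap p_{I(R)}^{-1}C$. This set is clopen, because $p_{I(R)}$ is defined and continuous on all of the clopen set $\pi^{-1}R$. The sets $[R,C]$ with $\alpha\in R$, $I(R)=I(\alpha)$ and $y\in C$ form a base of neighbourhoods of $(\alpha,y)$, and they separate it from every other point.

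Take an ultrafilter on $X_\kappa$. Its image under $\pi$ converges to some $\alpha$. It then contains $X^{I(\alpha)}$, and its image under $p_{I(\alpha)}$ converges to some $y$. For $I\subseteq I(\alpha)$ we have $p_I=qp_{I(\alpha)}$ on $X^{I(\alpha)}$. Hence the ultrafilter contains every subbasic neighbourhood of $(\alpha,y)$, and $X_\kappa$ is compact.
\end{proof}

Call $\alpha\in\Lambda$ a \emph{centre} if $I=I(\alpha)$ is non-empty and $\alpha_i$ is a successor ordinal for each $i\in I$. For such an $\alpha$ and a simplex $\sigma$ of type $I$, put
\begin{align*}
V(\alpha,\sigma)&=\{(\beta,y):\beta_i=\alpha_i\text{ for all }i\in I,\ p_I(\beta,y)\in Y_\sigma\},\\
Z(\alpha,\sigma)&=\{\alpha\}\times Y_\sigma\cong Y_\sigma.
\end{align*}
The set $V(\alpha,\sigma)$ is clopen in $X_\kappa$, and $p_I$ gives a retraction $p_\sigma$ of it onto $Z(\alpha,\sigma)$. For any ordinals $\gamma_j<\lambda_j$ $(j\notin I)$, the conditions $\beta_j>\gamma_j$ define a clopen subset of $V(\alpha,\sigma)$. These subsets form a directed family with intersection $Z(\alpha,\sigma)$, so by compactness they are a base of its neighbourhoods. Each $\lambda_j$ is regular and greater than $2^\kappa$. Therefore $V(\alpha,\sigma)$ is a tube.

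In the next two propositions, $\Phi$ is an $X_\kappa$-Morita equivalence between coherent theories $\T$ and $\Tp$ in signatures of size at most $\kappa$.

\begin{prop}\label{cocycle}
There are equivalences $\Phi^\sigma\colon\Sm_\T(Y_\sigma)\to\Sm_{\Tp}(Y_\sigma)$ for all simplices $\sigma$, and natural isomorphisms $\theta_{\sigma\tau}\colon q^*\Phi^\sigma\to\Phi^\tau q^*$ for all $\sigma<\tau$, such that
\begin{equation}\label{coc}
\theta_{\sigma\rho}(M)=\theta_{\tau\rho}(q^*M)\circ q^*\theta_{\sigma\tau}(M)\qquad\text{whenever }\sigma<\tau<\rho.
\end{equation}
\end{prop}
\begin{proof}
Apply Proposition \ref{tube} to each tube $V(\alpha,\sigma)$. We obtain an equivalence $\Phi^{\alpha,\sigma}$ and a natural isomorphism $t^{\alpha,\sigma}$ defined near $Z(\alpha,\sigma)$.

For each centre $\alpha$ we shall choose ordinals $\gamma_j(\alpha)<\lambda_j$ for $j\notin I(\alpha)$. The \emph{tail} of $\alpha$ is the set of $\beta\in\Lambda$ with $\beta_i=\alpha_i$ for $i\in I(\alpha)$ and $\beta_j>\gamma_j(\alpha)$ for $j\notin I(\alpha)$. Write $\alpha\prec\beta$ if $\beta$ is a centre, different from $\alpha$, in the tail of $\alpha$. Our first requirement is:
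\begin{itemize}
\item[(A)] Each $t^{\alpha,\sigma}$ is defined on the part of $V(\alpha,\sigma)$ over the tail of $\alpha$.
\end{itemize}
Suppose that (A) holds for $\alpha$ and that $\alpha\prec\beta$. Let $\tau$ have type $I(\beta)$, and let $\sigma=\tau|_{I(\alpha)}$. Then $V(\beta,\tau)$ is an open subset of $V(\alpha,\sigma)$ on which $p_\sigma=qp_\tau$. So the restriction of $t^{\alpha,\sigma}(M)$ to $Z(\beta,\tau)$ is a natural isomorphism
\[
\theta^{\alpha\beta}_{\sigma\tau}(M)\colon q^*\Phi^{\alpha,\sigma}(M)\longrightarrow\Phi(p_\tau^*q^*M)|_{Z(\beta,\tau)}=\Phi^{\beta,\tau}(q^*M).
\]
Our second requirement is:
\begin{itemize}
\item[(B)] If $\alpha\prec\beta$, then the tail of $\beta$ is contained in that of $\alpha$. For all $\sigma<\tau$ as above and all small $M$, on the part of $V(\beta,\tau)$ over the tail of $\beta$ we have
\[
t^{\alpha,\sigma}(M)=t^{\beta,\tau}(q^*M)\circ p_\tau^*\theta^{\alpha\beta}_{\sigma\tau}(M).
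\]
\end{itemize}
We meet (A) and (B) by choosing the $\gamma_j(\beta)$ by recursion on the size of $I(\beta)$. There are only finitely many $\alpha\prec\beta$, and their tails have already been chosen. The two sides of the equation in (B) have the same domain, which is a constant germ at $Z(\beta,\tau)$, and they agree over $Z(\beta,\tau)$. By Lemma \ref{spread} they agree near $Z(\beta,\tau)$. It is enough to consider $M$ in a skeleton. So (A) and (B) impose at most $2^\kappa$ lower bounds on each $\gamma_j(\beta)$, and these can all be satisfied below $\lambda_j$.

Suppose that $\alpha\prec\beta\prec\delta$, and that $\sigma<\tau<\rho$ have the corresponding types. Restricting the equation in (B) to $Z(\delta,\rho)$ gives
\[
\theta^{\alpha\delta}_{\sigma\rho}(M)=\theta^{\beta\delta}_{\tau\rho}(q^*M)\circ q^*\theta^{\alpha\beta}_{\sigma\tau}(M).
\]
It therefore remains to find one centre $\alpha^I$ of each type $I$, with $\alpha^I\prec\alpha^J$ whenever $I\subsetneq J$. Choose successor ordinals $a_i<\lambda_i$ in the following order.
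\begin{itemize}
\item Take $a_2>\gamma_2(\alpha)$ for all centres with $\alpha_2=\lambda_2$. There are at most $\lambda_1$ of these.
\item Take $a_1>\gamma_1(\alpha)$ for all centres with $\alpha_1=\lambda_1$ and $\alpha_2\in\{a_2,\lambda_2\}$. There are at most $\lambda_0$ of these.
\item Take $a_0>\gamma_0(\alpha)$ for the three centres with $\alpha_0=\lambda_0$, $\alpha_1\in\{a_1,\lambda_1\}$ and $\alpha_2\in\{a_2,\lambda_2\}$.
\end{itemize}
Let $\alpha^I_i=a_i$ for $i\in I$, and $\alpha^I_i=\lambda_i$ otherwise. Then $a_j>\gamma_j(\alpha^I)$ for all $j\notin I$, which is what we need. For $\sigma$ of type $I$ we put $\Phi^\sigma=\Phi^{\alpha^I,\sigma}$, and we define $\theta_{\sigma\tau}$ accordingly.
\end{proof}

\begin{prop}\label{total}
The categories $\cK_\T$ and $\cK_{\Tp}$ are equivalent.
\end{prop}
\begin{proof}
Write $(i,Y)$ for the simplex of type $\{i\}$ with value $Y$, and $\Phi^i_Y$ for the corresponding equivalence. For $i<j$, an arrow $f\colon Y\to Y'$ of $\cS$ determines a simplex $\tau$ of type $\{i,j\}$ with $Y_\tau=Y$. Put
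\[
\theta^{ij}_f=\theta_{(i,Y)\tau}^{-1}\circ\theta_{(j,Y')\tau}\colon\ f^*\Phi^j_{Y'}\longrightarrow\Phi^\tau f^*\longrightarrow\Phi^i_Yf^*.
\]
Here and below we omit the models at which the transformations are evaluated. A composable pair $f\colon Y\to Y'$, $g\colon Y'\to Y''$ is a simplex $\rho$ of type $\{0,1,2\}$. Put $u_i=\theta_{(i,\rho(i))\rho}$. Applying \eqref{coc} to each vertex of each edge of $\rho$ gives
\[
\theta^{01}_f=u_0^{-1}u_1,\qquad f^*\theta^{12}_g=u_1^{-1}u_2,\qquad\theta^{02}_{gf}=u_0^{-1}u_2.
\]
Consequently
\begin{equation}\label{tri}
\theta^{02}_{gf}=\theta^{01}_f\circ f^*\theta^{12}_g.
\end{equation}

By transporting the data along $\theta^{01}_{\mathrm{id}}$ and $\theta^{12}_{\mathrm{id}}$, we may assume that these are identities, so that $\Phi^0_Y=\Phi^1_Y=\Phi^2_Y$. Taking $g=\mathrm{id}$ in \eqref{tri} gives $\theta^{02}_f=\theta^{01}_f$, and taking $f=\mathrm{id}$ gives $\theta^{02}_g=\theta^{12}_g$. The common value $\theta_f$ thus satisfies $\theta_{\mathrm{id}}=1$ and $\theta_{gf}=\theta_f\circ f^*\theta_g$. It follows that
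\[
(Y,M)\mapsto(Y,\Phi^0_YM),\qquad(f,h)\mapsto(f,\Phi^0_Y(h)\circ\theta_f)
\]
is a functor $\cK_\T\to\cK_{\Tp}$. It is an equivalence because each $\Phi^0_Y$ is an equivalence and each $\theta_f$ is invertible.
\end{proof}

This gives our main result.

\begin{theo}\label{mainthm}
Let $\kappa$ be infinite, and let $\T$ and $\Tp$ be coherent theories in signatures of size at most $\kappa$. The following are equivalent:
\begin{enumerate}
\item $\T$ and $\Tp$ are T-Morita equivalent;
\item $\T$ and $\Tp$ are J-Morita equivalent;
\item $\T$ and $\Tp$ are $X_\kappa$-Morita equivalent.
\end{enumerate}
\end{theo}
\begin{proof}
Conditions (1) and (2) are equivalent by Proposition \ref{TJ}, and (2) clearly implies (3). Propositions \ref{total} and \ref{LM} show that (3) implies (2).
\end{proof}

It is enough for the equivalence to exist locally, which is the meaning of existence in the internal logic.

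\begin{cor}
Two coherent theories in signatures of size at most $\kappa$ are T-Morita equivalent if and only if $X_\kappa$ is covered by open sets $U$ for which they are $U$-Morita equivalent.
\end{cor}
\begin{proof}
One such $U$ contains the unique point over $(\lambda_0,\lambda_1,\lambda_2)$. It then contains a clopen set $\pi^{-1}\bigl(\prod_i[\gamma_i+1,\lambda_i]\bigr)$ with $\gamma_i<\lambda_i$, and this set is homeomorphic to $X_\kappa$.
\end{proof}

\section{Generalizations}\label{gen}

For cartesian and regular theories a one-point space already suffices, by Gabriel--Ulmer duality and by \cite{Makkai90}. For geometric theories no topological space suffices, because a consistent geometric theory may have no set-based models. We show that a locale does. Since we no longer want a Hausdorff space, the construction is simpler.

\begin{lemma}\label{graph}
Consider a small directed multigraph without loops, with a locale $Y_v$ at each vertex and a map $f_e\colon Y_v\to Y_w$ at each edge $e\colon v\to w$. There is a locale $X$ such that every $X$-Morita equivalence between geometric theories $\T$ and $\Tp$ yields equivalences $\Phi^v\colon\Mod_\T(Y_v)\to\Mod_{\Tp}(Y_v)$ with $\Phi^vf_e^*\cong f_e^*\Phi^w$ for all $e\colon v\to w$.
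\end{lemma}
\begin{proof}
For $e\colon v\to w$ put $Y_e=Y_v$, $q_{ev}=\mathrm{id}$ and $q_{ew}=f_e$. Consider the category of families of sheaves $F_v$ on $Y_v$ and $F_e$ on $Y_e$, with a map $q_{ev}^*F_v\to F_e$ for each endpoint $v$ of each edge $e$. It is a topos, obtained by Artin gluing with open part $\coprod_eY_e$ and closed part $\coprod_vY_v$.

Given an open $O\subseteq Y_v$, there is a subterminal object which is $O$ at $v$, is $q_{ev}^{-1}O$ at each edge incident to $v$, and is empty elsewhere. As there are no loops, each section of $F_v$ over $O$ extends to a map out of this object. Likewise, each local section of $F_e$ is a map out of a subterminal object concentrated at $e$. So the topos is generated by subterminal objects, and is $\Sh(X)$ for a locale $X$.

The locale $Y_v$ and the incident $Y_e$ together form an open $V\subseteq X$, in which $Y_v$ is closed. The inverse image functor $p^*F=(F,(q_{ev}^*F)_e)$ from $\Sh(Y_v)$ to $\Sh(V)$ is left adjoint to restriction. So the conclusion of Lemma \ref{spread} holds over all of $V$ and for all models. As in the proof of Proposition \ref{tube}, the models $p^*M$ are characterized up to isomorphism by condition (b), now for homomorphisms over $V$. By Lemma \ref{iso} we obtain an equivalence $\Phi^v$ with $\Phi p^*\cong p^*\Phi^v$. Restricting to the open $Y_e$ gives $\Phi_{Y_e}q_{ev}^*\cong q_{ev}^*\Phi^v$. The instances of this at the two endpoints of $e$ combine to give the claim.
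\end{proof}

\begin{theo}\label{geom}
For every set of geometric theories there is a locale $X$ such that two theories in the set are T-Morita equivalent if and only if they are $X$-Morita equivalent.
\end{theo}
\begin{proof}
By taking a coproduct of locales, we may restrict to one pair of theories. Let $\cA$ and $\cB$ be their classifying toposes, and identify models with geometric morphisms. By Joyal and Moerdijk \cite{JM}, there are locales $Y$ and $Y'$ with connected, locally connected morphisms $r\colon Y\to\cA$ and $r'\colon Y'\to\cB$. Such morphisms have fully faithful inverse images, are stable under pullback, and satisfy the Beck--Chevalley condition (\cite{Elephant}, C3.3).

We first recall a descent property. Let $\pi_1,\pi_2\colon Y\times_\cA Y\to Y$ be the projections, and suppose that a sheaf $F$ on $Y$ satisfies $\pi_1^*F\cong\pi_2^*F$. By the Beck--Chevalley condition, $\pi_1^*$ sends the unit $F\to r^*r_!F$ to the unit of $\pi_{2!}\dashv\pi_2^*$ at $\pi_1^*F$. The latter is invertible because $\pi_2^*$ is fully faithful. As $\pi_1^*$ is conservative, $F\cong r^*r_!F$. It follows that every $m\colon Y\to\cB$ with $m\pi_1\cong m\pi_2$ factors through $r$ up to isomorphism.

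The categories of models over $Y$ and $Y'$ are accessible (\cite{AR}, 2.60). Choose a regular $\mu$ such that the models $r$ and $r'$ are $\mu$-presentable. Up to isomorphism, there is only a set of $\mu$-presentable models $m\colon Y\to\cB$ and $m'\colon Y'\to\cA$. Apply Lemma \ref{graph} to the following graph. Its vertices are $Y$, $Y'$, $Y\times_\cA Y$, $Y'\times_\cB Y'$, the pullbacks of $r'$ along all these $m$, and the pullbacks of $r$ along all these $m'$. These are locales, since $r$ and $r'$ are localic morphisms. Its edges are the projections.

Suppose that the theories are $X$-Morita equivalent for the resulting $X$, and write $\Phi$ for all the equivalences $\Phi^v$. The model $m=\Phi(r)$ is $\mu$-presentable, and
\[
m\pi_1\cong\Phi(r\pi_1)\cong\Phi(r\pi_2)\cong m\pi_2.
\]
So $m\cong\phi r$ for some $\phi\colon\cA\to\cB$. In the same way $\Phi^{-1}(r')\cong\psi r'$ for some $\psi\colon\cB\to\cA$. Let $s$ and $s'$ be the projections to $Y$ and $Y'$ from the pullback of $r'$ along $m$. Then
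\[
\Phi(rs)\cong ms\cong r's'\cong\Phi(\psi r's'),
\]
so that $rs\cong\psi r's'\cong\psi ms\cong\psi\phi rs$. Since $(rs)^*$ is fully faithful, $\psi\phi\cong\mathrm{id}$. By symmetry $\phi\psi\cong\mathrm{id}$, and Proposition \ref{TJ} completes the proof.
\end{proof}

For a classical first-order theory $\T$, Morita extensions may use all first-order formulas. Let $\T_m$ be the Morleyization of $\T$ (\cite{Elephant}, D1.5.13). Its models over a space are the sheaves of $\T$-models in which the truth of each first-order formula in the stalks is locally constant along sections.

\begin{theo}\label{classical}
Two classical first-order theories in signatures of size at most $\kappa$ are T-Morita equivalent if and only if their Morleyizations are $X_\kappa$-Morita equivalent.
\end{theo}
\begin{proof}
The signatures of the Morleyizations have size at most $\kappa$. By Theorem \ref{mainthm}, the statement reduces to (\cite{Ts}, Theorem 5.4), which holds under our conventions for the following reasons. Classically, $\T_m$ is a definitional extension of $\T$, and every coherent Morita extension is a classical one. In the other direction, a classical Morita extension $\T^+$ of $\T$ gives a coherent Morita extension of $\T_m$. This has the same pretopos as $\T_m$, which is Boolean. So each of its first-order formulas is equivalent to a coherent one, and it is definitionally equivalent to $(\T^+)_m$. Hence $\T_m$ and $(\T^+)_m$ are J-Morita equivalent.
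\end{proof}

Models of an intuitionistic first-order theory can be pulled back along open geometric morphisms \cite{BJ}, and in particular restricted to open sets. One may therefore ask for the same result about these theories, with elementary morphisms between models and intuitionistic formulas in Morita extensions. It fails, even with naturality in all open geometric morphisms.

\begin{exam}
Let $\T$ have propositional symbols $P_n$ $(n<\omega)$, with axioms $\neg\neg P_n\vdash P_n$ and $P_n\wedge P_m\vdash\bot$ for $n\neq m$. Let $\Tp$ add a symbol $Q$, with axioms $\neg\neg Q\vdash Q$, $P_{2n}\vdash Q$ and $P_{2n+1}\wedge Q\vdash\bot$.

In any topos the $\neg\neg$-stable subterminal objects form a complete Boolean algebra, and open geometric morphisms induce complete homomorphisms between these algebras. Let $R$ be the complement of the join of the $P_n$. A model of $\T$ amounts to the partition of unity $(R,P_0,P_1,\dots)$ in this algebra, and a model of $\Tp$ to the partition $(R\wedge Q,R\wedge\neg Q,P_0,P_1,\dots)$. In both cases all partitions indexed by $\omega$ occur. Elementary morphisms preserve the symbols and their negations, so they are identities. Thus the categories of models are isomorphic, naturally in open geometric morphisms.

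A common iterated Morita extension would remain one after adding excluded middle. The spaces of classical completions of $\T$ and $\Tp$ would then be homeomorphic. But the first has one non-isolated point and the second has two.
\end{exam}

\section{Limitations and Implications}\label{limits}

The most desirable strengthening of Theorem \ref{mainthm} would omit the restriction functors. This fails even for complete classical theories, and even if all toposes are used. Like the example of Evans and Hewitt \cite{EH}, ours rests on profinite groups that are isomorphic only as abstract groups.

\begin{prop}\label{bare}
There are countable coherent theories with Boolean, two-valued classifying toposes which are not J-Morita equivalent, although their categories of models in each topos are equivalent.
\end{prop}
\begin{proof}
Let $\T$ be the theory of a family of $\Z/2^n$-torsors $S_{n,k}$ $(n,k\geq1)$. Let $\Tp$ add a tower of $\Z/2^n$-torsors $R_n$ with equivariant maps $R_{n+1}\to R_n$. The classifying toposes are those of continuous actions of $G=\prod_{n,k}\Z/2^n$ and of $G'=G\times\varprojlim\Z/2^n$. They are inequivalent, because such a topos determines its profinite group, and the torsion elements are dense in $G$ but not in $G'$.

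In a topos $\cE$, both categories of models are groupoids. Let $F$ be the group of locally constant integer-valued functions on the Stone space of the algebra of complemented subterminal objects of $\cE$. Every $\Z/2^n$-torsor has automorphism group $F/2^nF$. Put
\[
A=\prod_nF/2^nF,\qquad\widehat F=\varprojlim_nF/2^nF\subseteq A.
\]
Every $\T$-model has automorphism group $A^\omega$, and every $\Tp$-model has automorphism group $A^\omega\times\widehat F$. An element of $\widehat F\cap2^nA$ has $n$th coordinate zero, so it lies in $2^n\widehat F$. Since odd integers act invertibly, $\widehat F$ is pure in $A$. It is $2$-adically complete, hence pure-injective (\cite{Fuchs}, Sections 38--39), hence a direct summand of $A$. Therefore $A^\omega\cong A^\omega\times\widehat F$.

It remains to count isomorphism classes. Let $I$ be the set of classes of sequences $(R_n)$ of $\Z/2^n$-torsors, and $J$ the set of classes of towers. The forgetful map $J\to I$ is injective. Indeed, an isomorphism at level $n+1$ can be corrected so as to induce any given isomorphism at level $n$, because $F/2^{n+1}F\to F/2^nF$ is onto. As $J$ is non-empty, $|I^\omega\times J|=|I^\omega|$. So the two groupoids are equivalent.
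\end{proof}

Secondly, the space has to depend on the size of the theories.

\begin{prop}
For every topological space $X$, there are coherent propositional theories that are $X$-Morita equivalent but not J-Morita equivalent.
\end{prop}
\begin{proof}
Let $\lambda>|X|$ be regular and uncountable. Let $S$ be the disjoint union of two copies of $[0,\lambda]$. Form $S'$ by identifying the two top points and adding an isolated point. These Stone spaces are not homeomorphic, since $S$ has two points of character $\lambda$ and $S'$ has one. Consider the bijection $S\to S'$ that sends one top point to the common top point, sends the other to the new point, and fixes the rest. By regularity of $\lambda$, it is a homeomorphism on every subset of size less than $\lambda$. It therefore identifies the sheaves of continuous maps from $X$ to $S$ and to $S'$. These are the stacks of models of the propositional theories with spectra $S$ and $S'$.
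\end{proof}

Finally, one might expect the Cantor space to suffice for countable theories. It does not, because it fails to detect certain central extensions.

\begin{prop}\label{cantor}
There are finitely axiomatized coherent theories in a finite signature which are not J-Morita equivalent, but are $X$-Morita equivalent for every second countable zero-dimensional space $X$.
\end{prop}
\begin{proof}
Fix a finite set of Wang tiles that tiles the plane but admits no tiling with a non-zero period \cite{Berger}. Its tilings form a non-empty Stone space $K$, on which $\Z^2$ acts freely by shifts. For $\epsilon\in\{0,1\}$ let
\[
H_\epsilon=\langle a,b,c\mid ac=ca,\ bc=cb,\ ab=c^\epsilon ba\rangle.
\]
This is a central extension of $\Z^2$ by $C=\langle c\rangle\cong\Z$, and it acts on $K$ through $\Z^2$. Let $\T_\epsilon$ be the theory of an $H_\epsilon$-set with a $c$-invariant partition indexed by the tiles, which obeys the matching rules along $a$ and $b$. Reading off the tiles along an orbit assigns a tiling to each element. So a model over a space is an $H_\epsilon$-sheaf with an equivariant map to the sheaf $\underline K$ of continuous $K$-valued functions.

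\textbf{The stacks are equivalent.} Let $X$ be as in the statement. Every open cover of an open subset of $X$ has a disjoint open refinement. Put $Q=\underline K/\Z^2$ and regard it as an \'etale space over $X$. We claim that the $\Z^2$-torsor $\underline K\to Q$ lifts to an $H_\epsilon$-torsor $L\to Q$ with $L/C\cong\underline K$.

Well-order a cover of $Q$ by open sets $O$, each homeomorphic to an open subset of $X$ and carrying a section $s$ of $\underline K\to Q$. We build $L$ recursively, taking unions at limit stages. Suppose that $L$ has been built over the union $Q'$ of the predecessors of $O$. Over $O\cap Q'$ the section $s$ lifts to $L$ locally. Using a disjoint refinement, it lifts over all of $O\cap Q'$. We glue the trivial torsor $H_\epsilon\times O$ to $L$ along this lift. This proves the claim.

The functor $N\mapsto(L\times_QN)/\bigl((cl,n)\sim(l,cn)\bigr)$ is an equivalence from sheaves over $Q$ with a $C$-action to $H_\epsilon$-sheaves over $L/C$. Indeed, locally on $Q$ it is the usual equivalence between $C$-sets and $H_\epsilon$-sets over $H_\epsilon/C$. It commutes with restriction to open subsets of $X$, and its domain does not depend on $\epsilon$. So $\T_0$ and $\T_1$ are $X$-Morita equivalent.

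\textbf{The classifying toposes are not equivalent.} Call a model \emph{principal} if each of its stalks is a single free orbit. All stabilizers in a set-based model lie in $C$, so the free orbits are exactly the connected objects with infinite automorphism group. Thus J-Morita equivalences preserve principal models. Being natural in maps $K\to K$, they also preserve the following property of a theory:
\begin{itemize}
\item[$(*)$] If $M$ is a principal model over $K$, and the shifts $a$ and $b$ of $K$ each lift to an automorphism of the pair $(K,M)$, then they have commuting lifts.
\end{itemize}
Here a lift is a homeomorphism of the \'etale space of $M$ that covers the shift and preserves the action and the tiles. Since no tiling has a period, the lifts of the identity are exactly the maps $c^u$ with $u\colon K\to\Z$ continuous.

The theory $\T_0$ satisfies $(*)$. A principal model $M$ has a global section $s$, because $K$ is a Stone space. A lift of $a$ sends $s(k)$ to $w(k)s(ak)$, for some locally constant $w\colon K\to H_0=\Z^2\times C$. After composing with a suitable $c^u$, we may assume that $w$ takes values in $\Z^2$. Do the same for $b$. Both lifts then preserve the subsheaf $\Z^2s$. Their commutator has the form $c^u$ and preserves this subsheaf, so it is the identity.

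The theory $\T_1$ does not satisfy $(*)$. Take $M=H_1\times K$, where $(h,k)$ is assigned the tiling $hk$. The maps
\[
\tilde a(h,k)=(ha^{-1},ak),\qquad\tilde b(h,k)=(hb^{-1},bk)
\]
are lifts, and $\tilde a\tilde b=c^{-1}\tilde b\tilde a$. All other lifts have the form $\tilde ac^u$ and $\tilde bc^v$. If these commute, then
\[
u(bk)-u(k)-v(ak)+v(k)=1\qquad\text{for all }k\in K.
\]
Sum this over the points $a^ib^jk$ with $0\leq i,j<n$. The sum telescopes and gives $n^2\leq2n(\max|u|+\max|v|)$ for every $n$, which is impossible.
\end{proof}

In particular, a Stone space that detects Morita equivalence of countable coherent theories must have uncountable weight. We do not know the least possible weight. Nor do we know whether the theories in Proposition \ref{bare} can be replaced by finitely axiomatized coherent theories.

\end{document}
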